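# Mean-Field Exponents and Cutoff Saturation of the Majority Vote Model on Quenched Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Majority Vote model on quenched uncorrelated scale-free networks with degree exponent $5/2<\gamma<7/2$. Heterogeneous mean-field and droplet theories predict non-universal exponents in this range, because the cubic coefficient of their equation of state diverges with the degree cutoff. We derive the quenched equation of state rigorously for large minimum degree $m$ and find that the coefficient saturates at a cutoff of order $m^2$. The cause is the echo of a hub's own past opinions, returned by its neighbors. The magnetization obeys the universal laws with $\beta=1/2$, $\delta=3$ and $\gamma'=1$ down to a distance $m^{-B}$ from the threshold, for every fixed $B$, even without a cutoff. The exponent $1/(2\gamma-5)$ describes a crossover farther from the threshold. We obtain the crossover function, the amplitudes and the shift of the threshold.

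## I. Introduction

We study the Majority Vote (MV) model [1] on uncorrelated networks with degree distribution $P(k)\propto k^{-\gamma}$, $m\le k\le k_c$. Our question is whether hubs change its critical exponents when the network is quenched.

Ref. [2] obtains the threshold in the heterogeneous mean-field (HMF) approximation, and Ref. [3] finds $\beta=1/(2\gamma-5)$ for $5/2<\gamma<7/2$. Ref. [4] adds a field $h$ and a cutoff. It builds a droplet finite-size theory on the equation of state

$$h\approx\Big(1-\frac{\lambda}{\lambda_c}\Big)M'+\frac\lambda6\sqrt{\frac2\pi}\,gM'^3,\qquad g=\frac{\langle k^{5/2}\rangle}{\langle k\rangle},\tag{1}$$

where $M'$ is the degree-weighted magnetization and $\lambda=1-2q$ for noise $q$. Its non-universal exponents come from the divergence $g\sim k_c^{7/2-\gamma}$. Simulations in Refs. [4,5] are taken as evidence that this theory also describes quenched networks.

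Other results on fixed graphs leave the question open. Ref. [6] gives a quenched mean-field approximation of the threshold, and Ref. [7] proves non-ergodicity at low noise on regular trees. Simulations of a related flocking model [8] gave $\beta\simeq1/2$ with no visible dependence on $\gamma$.

We show that Eq. (1) fails on quenched networks with large hubs. A hub of degree $k$ biases each neighbor by an amount $\chi\asymp1/m$. It therefore receives an echo of size $k\chi$, which exceeds the neighborhood noise $\sqrt k$ when $k\gg m^2$. The echo smooths the response of the hub and removes the divergence of $g$.

Our starting point is the dynamic cavity method [9,10], in which retarded self-interactions are well known. The self-feedback of hubs in the equilibrium Ising model is discussed in Ref. [11]. We isolate the critical mode in the manner of a Lyapunov–Schmidt reduction. The main new estimate controls the third-order response of very large hubs.

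In Sec. II we state the equation of state. In Sec. III we develop the cavity estimates, and in Sec. IV we prove the result. We compare with the droplet theory in Sec. V and conclude in Sec. VI.

## II. Equation of state on quenched networks

### Dynamics of the MV model

The spin $\sigma_i=\pm1$ flips at rate

$$\tfrac12\Big[1-\sigma_i\Big(h+\lambda\operatorname{sgn}\sum_{j\sim i}\sigma_j\Big)\Big],\qquad\operatorname{sgn}0=0.$$

This is the small-field rate of Ref. [4], after time, $\lambda$ and $h$ are rescaled by $1+h$.

Equivalently, each node has a Poisson clock of unit rate. With probability $\lambda$ a ring is a *vote*: the node adopts the local majority, and a fair coin breaks ties. Otherwise it is a noise ring, and the node takes the value of a coin of mean $h/(1-\lambda)$. This construction is monotone in the initial state and in $h$.

### Cutoff power-law networks

We take any sequence of networks that converges locally to the Galton–Watson tree with root degree law $P(k)$ and degree law $kP(k)/\langle k\rangle$ elsewhere. This includes the configuration model and uniform simple graphs with these degrees [12]. A cutoff that diverges with the size $N$ corresponds to $k_c=\infty$.

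The order parameter $M$ is the mean magnetization, starting from the all-plus state, in the limit $N\to\infty$ followed by $t\to\infty$. Our result holds for both the upper and the lower limits. Define

$$\lambda_0=\sqrt{\frac\pi2}\frac{\langle k\rangle}{\langle k^{3/2}\rangle},\qquad\chi=\frac{\langle k^{1/2}\rangle}{\langle k^{3/2}\rangle},\qquad\Delta=\Big(\gamma-\frac52\Big)(m\chi^2)^{\gamma-5/2}.$$

Here $\lambda_0\asymp m^{-1/2}$ is the HMF threshold, $\chi\asymp m^{-1}$ and $\Delta\asymp m^{5/2-\gamma}$. We let $m\to\infty$ with $k_c\chi^2\to\kappa\in(0,\infty]$.

### Main result

Let $Y$ have the arcsine density $\varrho(y)=1/(\pi\sqrt{1-y^2})$ on $(-1,1)$, and set

$$G(y)=\int_0^\kappa s^{3/2-\gamma}\big(1-e^{-sy^2/2}\big)ds,\qquad J(y)=\frac12\int_{-1}^1\mathbb E\,G(Y+\theta y)\,d\theta,\qquad W=J-J(0).$$

**Theorem.** *Fix $5/2<\gamma<7/2$, $B>2$ and $C_0>0$. There is a threshold*

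$$\lambda_c=\lambda_0\,[1+\Delta J(0)+o(\Delta)]\tag{2}$$

*with the following property. Put $\epsilon=\lambda/\lambda_c-1$, and let $\mu_*$ be the largest root of*

$$h=-\epsilon\mu+\Delta\,\mu\,W(\mu/\chi).\tag{3}$$

*Then, uniformly for $|\epsilon|\le C_0\Delta$ and $0\le h\le C_0\Delta\chi$,*

$$M=[a+o(1)]\,\mu_*+O(m^{-B}),\qquad a=\frac{(\gamma-1)(\gamma-5/2)}{(\gamma-2)(\gamma-3/2)}.\tag{4}$$

### Asymptotic expressions

The function $W$ is strictly increasing for $y>0$. To see this, put $\Theta(w)=\mathbb E\,G(Y+w)$ and

$$p(y)=yG'(y)=y^{2\gamma-5}\int_0^{\kappa y^2}s^{5/2-\gamma}e^{-s/2}ds,$$

which is strictly increasing. Then

$$\Theta'(w)=\int_0^\infty p(y)\,[\varrho(y-w)-\varrho(y+w)]\frac{dy}y .$$

This is positive for $w>1$. For $0<w<1$, the bracket is negative for $y<1-w$ and nonnegative beyond. The integral vanishes if $p$ is constant, because the Hilbert transform of $\varrho$ vanishes on $(-1,1)$. Subtracting $p(1-w)$ from $p$ gives $\Theta'(w)>0$.

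Since $\varrho$ is smooth near zero,

$$\big|\partial_w^2\,\mathbb E\,e^{-s(Y+w)^2/2}\big|\le C\min(s,s^{-1/2})\qquad(|w|\le1/4).\tag{5}$$

Hence $\Delta W(\mu/\chi)\simeq b\mu^2$ for $\mu\ll\chi$, where

$$b=\frac{\Delta}{6\chi^2}\int_0^\kappa s^{5/2-\gamma}\Omega(s)\,ds,\qquad\Omega(s)=\mathbb E\big[(1-sY^2)e^{-sY^2/2}\big]={}_1F_1\big(\tfrac32;1;-\tfrac s2\big).\tag{6}$$

Kummer's identity $\Omega(s)=e^{-s/2}{}_1F_1(-\frac12;1;\frac s2)$ shows that $\Omega$ changes sign exactly once. Its Mellin transform is

$$\int_0^\infty s^{5/2-\gamma}\Omega(s)\,ds=\frac{2^{7/2-\gamma}\,\Gamma(7/2-\gamma)\,\Gamma(\gamma-2)}{\Gamma(3/2)\,\Gamma(\gamma-5/2)}>0.\tag{7}$$

Thus $b$ is positive and $b\asymp m^{9/2-\gamma}$ for every $\kappa$, including $\kappa=\infty$. The theorem gives

$$M\simeq a\times\begin{cases}(\epsilon/b)^{1/2},&h=0,\quad m^{-B}\le\epsilon\ll\Delta;\\ (h/b)^{1/3},&\epsilon=0,\quad m^{-B}\le h\ll\Delta\chi;\\ h/|\epsilon|,&\epsilon<0,\quad m^{-B}\le h\ll(|\epsilon|^3/b)^{1/2}.\end{cases}\tag{8}$$

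These are the laws with $\beta=1/2$, $\delta=3$ and $\gamma'=1$. For large $y$ we have $W(y)\asymp y^{2\gamma-5}$, so the HMF exponent appears when $\epsilon/\Delta$ is large.

## III. Cavity dynamics

Throughout, $|\lambda/\lambda_0-1|\le C\Delta$. Constants $C,c>0$ may depend on $\gamma,\kappa,B,C_0$. We write $X\lesssim X'$, or $X=\tilde O(X')$, if $|X|\le C(\ln m)^CX'$. A quantity is *negligible* if it is $O(m^{-D})$ for every $D$. Set

$$\ell=(\ln m)^2,\qquad\mu_0=m^{-B-1},\qquad\zeta=\mu_0^3,\qquad K=m/\zeta^2,$$

and fix an integer $n_0$ with $\lambda^{n_0}\le\zeta$. Let $\mathbb E_*$ average over $kP(k)/\langle k\rangle$. Then $\lambda\,\mathbb E_*\sqrt k\le C$, and degrees above $K$ have weight $O(\zeta)$.

### Bounds with finite memory

Fix a sign $\varsigma$. We define a random *response* $X[u](t)=\pm1$ of a node to the opinion history $u$ of its parent, called the input. At level $0$, $X\equiv+1$.

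A node at level $j+1$ has a degree $k$ drawn from $\mathbb E_*$, a field $|h_{j+1}|\le3\lambda$, and $k-1$ independent children of level $j$. A *run* is a path $x$ that has a prescribed past and then follows the node's clock and coins. Its votes use

$$\psi(t)=\operatorname{sgn}\Big(u(t)+\sum_{i=1}^{k-1}X_i[x](t)\Big),$$

with $\psi=\varsigma$ instead if $k>K$. We define $X[u](t)$ as the value at $t$ of the run started at $t-\ell$ with constant past $\varsigma$.

Responses are causal, monotone and stationary in law. The law of $X[u]$ at level $j$, averaged over the subtree, is the *kernel* $Q_j[u]$. For $j\ge1$, every spin has mean within $\lambda+2e^{-\ell}$ of $h_j$.

These responses bound the true dynamics. First, forcing the votes of degrees above $K$ to equal $\varsigma$ gives an upper bound for $\varsigma=+$ and a lower bound for $\varsigma=-$. Each update now reads at most $K$ neighbors, so the magnetization at fixed time converges to that on the tree as $N\to\infty$.

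Next, cut the tree at depth $d$ and impose a plus boundary. The root magnetization decreases in both $d$ and $t$, so these two limits commute.

Finally, consider the stationary process on the finite tree. Induction from the leaves shows that each spin is bounded by its response to its parent's actual path, from above for $\varsigma=+$ and from below for $\varsigma=-$. The root is treated in the same way, with degree law $P$, $k$ children and no input.

**Lemma 1.** *Consider two runs of a node at level at least $m$, with the same input and with arbitrary prescribed pasts. Suppose both start at least $\ell/2$, and at most $\tilde O(1)$, before $t$. Then they give the same $x(t)$ and $\psi(t)$, except with negligible probability.*

*Proof.* For $r\le\ell$, let $d_j(r)$ be the supremum, over pairs of inputs that agree on $[-r,0]$, of the probability of different responses at time $0$. Fix $n$ and put $r'=r/(2n+2)$.

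Except with probability $\tilde O(\lambda^n+e^{-r'/2})$, there are at most $n$ votes in $[-\ell,0]$, and the first half of the longest vote-free interval in $[-r,0]$ contains a noise ring. The two runs then agree on the second half, whose length is at least $r'$.

A disagreement at time $0$ now requires two distinct votes. At the very first disagreement, the sum of the children has modulus at most one. At the first disagreement after the vote-free interval, some child responds differently to two paths that agree during the preceding time $r'$.

Given the node's clock and coins, there are at most $4^n$ candidate pairs of paths. For a fixed pair the children are independent. Singling out one child, and using the local binomial bound for the others, gives probability at most $k\,d_{j-1}(r')\,Ck^{-1/2}$. Two votes occur with probability at most $(\lambda\ell)^2$. Therefore

$$d_j(r)\lesssim\lambda\,d_{j-1}(r')+\lambda^n+e^{-r'/2}.$$

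We may take $n$ and the number of iterations to be arbitrarily large constants. Thus $d_j(c\ell)$ is negligible for $j\ge m-1$ and any fixed $c>0$.

For the two runs in the statement, repeat the argument with $r=\ell/2$ and with $t$ counted as a vote. Omit the first disagreement and bound the number of children by $K$. ∎

### Path expansion

Under the *free law* $\mathbb E_0$, a path $x$ takes independent fair values $s_a$ at Poisson times $t_a$. Let $\varphi$ be a bounded function of the spin at up to $n_0$ observation times. Let $I$ be an interval of length $\tilde O(1)$ that contains these times and the time $\ell$ before each.

By Lemma 1, all the observations can be read from a single run on $I$ with a free past. At each ring, the new spin has conditional mean $h+\lambda\psi$. Hence, with $h=h_{j+1}$ and up to a negligible error,

$$Q_{j+1}[u](\varphi)=\mathbb E_*\mathbb E_0\Big[\varphi(x)\,\mathbb E_{Q_j[x]}\prod_{t_a\in I}\big\{1+s_a[h+\lambda\psi(t_a)]\big\}\Big].\tag{9}$$

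The inner average is over independent children with the fixed input $x$.

Expand the product and keep the orders up to $n_0$. Keep only $k\le K$ in terms that contain votes. Keep only *admissible* paths: on $I$ extended backwards by $\ell$, the number of rings is at most twice its mean, and the rings are at least $1/K$ apart. We obtain $Q_{j+1}=\Phi(\lambda,h_{j+1},Q_j)+\tilde O(\zeta)$, where

$$\Phi(\lambda,h,Q)[u](\varphi)=\sum_{i+r\le n_0}h^i\lambda^r\,\mathbb E_*\mathbb E_0\Big[\varphi(x)\sum_{A',A}\Psi_A(Q[x])\prod_{a\in A'\cup A}s_a\Big].\tag{10}$$

Here $A'$ and $A$ are disjoint sets of $i$ and $r$ rings in $I$, and $\Psi_A=\mathbb E\prod_{a\in A}\psi(t_a)$. We call this the $(i,r)$ term. It has $\tilde O(1)$ summands.

For a signed kernel $Z$ we use the following notation:

- $\|Z\|$ is its largest total variation over inputs and over $n_0$ observation times in a window of length $\tilde O(1)$.
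- $z_Z[u](t)$ is its one-spin mean, and $\mu(Z)=\mathbb E_0\,z_Z[x](0)$.
- $|Z|$ and $\operatorname{osc}Z$ are the supremum norm and the oscillation of $u\mapsto z_Z[u](0)$.

The window grows by $\ell$ at each level. Every argument below descends only a bounded number of levels.

The mirror kernel $\bar Q[u]$ is the law of $-X[-u]$. The map $\Phi$ commutes with mirroring when $h$ is also reversed. We write

$$S=\tfrac12(Q+\bar Q),\qquad V=\tfrac12(Q-\bar Q),\qquad Q^\theta=S+\theta V.$$

### Sums of independent neighbors

**Lemma 2.** *Let $p$ be a law on $\{\pm1\}^A$, $|A|\le n_0+1$, with means $|z_a|\le1/4$. Let $v,v'$ have zero total mass, with $|v|\le\xi p$. Put $E_k=\sum_ae^{-ckz_a^2}$. For $n\le4$, the directional derivatives at $p$ satisfy:*

*(a) $|D_v^n\Psi_A|\le C(\xi\sqrt k)^nE_k$ if $n\ge1$;*

*(b) $|D_v^nD_{v'}\Psi_A|\le C(\xi\sqrt k)^n\sqrt k\,\|v'\|_1E_k$;*

*(c) changing the input $u$ changes $D_v^n\Psi_A$ by at most $C(\xi\sqrt k)^nk^{-1/2}E_k$.*

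*Proof.* Take a complex $\theta$ with $|\theta|\xi\le k^{-1/2}$. By Cauchy–Schwarz and $\sum v=0$, we have $\sum|p+\theta v|\le(1+1/k)^{1/2}$. The complex product measure is therefore dominated by a constant times a product probability with means $z_a+O(k^{-1/2})$.

Under this probability, a vote differs from $\operatorname{sgn}z_a$ with probability at most $Ce^{-ckz_a^2}$. The sum lies in a fixed bounded interval with probability at most $Ck^{-1/2}e^{-ckz_a^2}$.

The first bound controls $\Psi_A-\prod_a\operatorname{sgn}z_a$. The second controls the effect of changing the input or one child. The derivative $D_{v'}$ is a sum of $k-1$ single-child changes. Cauchy's estimate in $\theta$ finishes the proof. ∎

For children of mean $z$, write the mean of one vote as $\alpha_k(z)+u\,\tau_k(z)$. Here $\alpha_k$ is odd, $0\le\tau_k\le Ck^{-1/2}$ and $|\tau_k'|\le C$. Counting pivotal children gives

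$$\alpha_k'(z)=\alpha_k'(0)(1-z^2)^{k/2}[1+O(z^2)].$$

By Stirling's formula,

$$\alpha_k'(z)=\sqrt{\frac{2k}\pi}\,\big[e^{-kz^2/2}+O(k^{-1})\big],\qquad\tau_k(0)=\sqrt{\frac2{\pi k}}\,[1+O(k^{-1})].\tag{11}$$

The first formula also holds for $|\operatorname{Im}z|\le k^{-1/2}$. It can thus be differentiated, at a cost of $\sqrt k$ in the error each time.

Let $F=\lambda\,\mathbb E_*[\alpha_k;\,k\le K]$. Since $m^{-1}+(K/m)^{5/2-\gamma}\le m^{-c}\Delta$,

$$F'(z)=\frac\lambda{\lambda_0}[1-G_m(z)]+O(m^{-c}\Delta),\qquad G_m(z)=\frac{\langle k^{3/2}(1-e^{-kz^2/2})\rangle}{\langle k^{3/2}\rangle}.\tag{12}$$

The substitution $s=k\chi^2$ shows that $G_m(\chi y)/\Delta\to G(y)$, locally uniformly.

For $\varphi=x(0)$, only the last ring contributes to the first-order terms of Eq. (10). Apart from the truncation, they equal $h+\mathbb E_0F(z_Q[x](0))$ plus a term containing $u\,\tau_k$. Only this last term depends on $u$, and its free average is zero.

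### The echo

A *plateau* with parameters $(\lambda,\mu)$ is a stretch of $m$ consecutive levels, all at least $m$, on which $|\mu(Q_j)-\mu|\le\zeta$. We assume $\mu_0\le\mu\le2\lambda$. All estimates below refer to the upper half of a plateau.

Condition on the last ring and use Lemma 1. After a negligible modification, $z=z_{Q_j}[u]$ solves

$$\dot z=-z+h_j+\lambda w[u](t).\tag{13}$$

The mean vote $w$ is the right side of Eq. (9), with $I=[t-\ell,t)$ and with an extra factor $\psi(t)$ in place of $\varphi$.

The input is pivotal for a vote with probability $O(k^{-1/2})$. So changing $u(t)$ changes $\lambda w$ by $O(1/m)$, and changing the earlier input on a set of measure $r$ changes $w$ by $O(r/m)$. In the same way,

$$\|Q_j[u]-Q_j[u']\|\lesssim1/m.\tag{14}$$

Now expand the product in $w$. Every nontrivial term contains a fair sign $s_a$, and so vanishes if the children receive an independent free path instead of $x$. By Eq. (14) and Lemma 2(b), these terms contribute $\tilde O(\lambda^2\sqrt m/m)$ to $\lambda w$. The remaining term is a constant plus $\chi_ju(t)$, where

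$$\chi_j=\lambda\,\mathbb E_*\mathbb E_0\big[\tau_k(z_{Q_{j-1}});\,k\le K\big]\le C/m.$$

Averaging over a free input identifies the constant, and we find

$$\dot z=-z+\mu+\chi_ju(t)+\tilde O(m^{-3/2}).\tag{15}$$

In particular, $|z_S|$ and $|\dot z|$ are at most $C/m$. If $\mu\le C\chi$, Eq. (11) gives $\chi_j=\chi[1+O(m^{-c})]$, and then

$$z_S[x](0)=\chi\,[Y+O(m^{-c})],\qquad Y=\int_0^\infty e^{-r}x(-r)\,dr.\tag{16}$$

The filtered telegraph signal $Y$ has the arcsine law [13]. Indeed, $(1\pm y)\varrho(y)/2$ solves the stationary master equation for $\dot Y=-Y+x$, where $x=\pm1$ flips at rate $1/2$.

We also need two regularity properties that follow from Eq. (13):

**(R1)** Changing the input on a set of measure $r$ changes $z$ by $\tilde O(r/m)$.

**(R2)** For an admissible input, $\dot z$ has Lipschitz constant $\tilde O(1/m)$ between rings in $I$.

For (R2), note that by stationarity a time shift $r$ amounts to changing the input on a set of measure $\tilde O(r)$.

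### Contraction of the noncritical modes

Let $\mathcal L(f,Z)$ be the derivative of $\Phi$ with respect to $(h,Q)$ in the direction $(f,Z)$. It may be taken at any mixture of kernels, or averaged over such points. Lemma 2(b,c) gives

$$\|\mathcal L(f,Z)\|\lesssim|f|+|Z|+\lambda\|Z\|,\qquad z_{\mathcal L(f,Z)}[u](0)=f+L(Z)+\tilde O(\lambda|f|+\lambda\|Z\|).\tag{17}$$

Here $L(Z)$ comes from $F'$. It is independent of $u$, and $|L(Z)|\le C|Z|$.

**Lemma 3.** *Let stationary signed kernels $Z_j$ of zero mass satisfy $Z_{j+1}=\mathcal L_j(f_{j+1},Z_j)+R_{j+1}$, with $|f_j|+\|Z_j\|\le m^C$. Suppose that $\|R_j\|\le\rho$, $|\mu(Z_j)|\le\rho_0$ and $\operatorname{osc}R_j\le\rho_1$, where $\zeta,\rho_0,\rho_1\lesssim\rho$. After a bounded number of levels,*

$$|f_j|+\|Z_j\|\lesssim\rho,\qquad\operatorname{osc}Z_j\lesssim\lambda\rho+\rho_1,\qquad f_j+\mu(R_j)\lesssim\lambda\rho+\rho_0+\rho_1.$$

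*Proof.* Put $N_j=|f_j|+\|Z_j\|$. Equation (17) gives $\operatorname{osc}Z_j\lesssim\lambda(N_j+N_{j-1})+\rho_1$, and we always have $|Z_j|\le\rho_0+\operatorname{osc}Z_j$. Averaging the second part of Eq. (17) over $u$ gives

$$f_{j+1}+\mu(R_{j+1})\lesssim\rho_0+|Z_j|+\lambda(|f_{j+1}|+N_j).$$

With the first part, this yields $N_{j+1}\lesssim\rho+\lambda(N_j+N_{j-1})$. Iteration proves the first claim, and substitution proves the others. ∎

Apply the lemma to $Z=V$ and $f=h$, with $\mathcal L$ averaged over $(\theta h,Q^\theta)$, $|\theta|\le1$. Here $R=\tilde O(\zeta)$, so

$$|h_j|+\|V_j\|\lesssim\mu,\qquad z_{V_j}=\mu[1+\tilde O(\lambda)].\tag{18}$$

Consider the density in Eq. (9) on paths whose ring count is at most twice its mean. It lies between $1/2$ and $2$. By Lemma 2(b) with $n=0$, it differs from its mirror by $\tilde O(\mu)$. Any spin pattern at $n_0$ times separated by $1/K$ has free probability at least $(4K)^{-n_0}$, which dominates the negligible errors. At such times, therefore,

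$$|V[u]|\lesssim\mu\,p\tag{19}$$

pattern by pattern, for every mixture $p$ of our kernels. We can thus use Lemma 2 with $v=V[x]$ and $\xi=\mu(\ln m)^C$. Lemma 2(c) and Eq. (13) then give

$$\|V[u]-V[u']\|\lesssim\lambda\mu,\qquad\dot z_V\lesssim\mu.\tag{20}$$

## IV. Proof of the equation of state

We use the abbreviation $b_2=\lambda\,\mathbb E_*\min(k,m\sqrt k)\lesssim m^{1/2}+m^{7/2-\gamma}$. For $5/2<\gamma<7/2$,

$$b_2^2\le m^{-c}b,\qquad b_2\le m^{1-c},\qquad(1+\lambda b_2)/m\le m^{-c}\Delta.\tag{21}$$

### Magnetizations of order $1/m$

Take $\varphi=x(0)$ in Eq. (10) and average over a free input. A term with $i+r\ge2$ vanishes if $Q[x]$ is replaced by $Q[x']$ with $x'$ independent, because one fair sign is then unpaired. We subtract this vanishing term.

For $i\ge1$, Eqs. (14) and (18) bound the result by $\tilde O(\mu/m)$. For $i=0$ the term is odd under mirroring, so it equals the average over $|\theta|\le1$ of its $\theta$ derivative. By Lemma 2 and Eqs. (14) and (20),

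$$D_{V[x]}\Psi_A(Q^\theta[x])-D_{V[x']}\Psi_A(Q^\theta[x'])\lesssim\mu\big[\lambda\sqrt k+\min(\sqrt k,k/m)\big].$$

We multiply by $\lambda^2$, average over $k$ and use Eq. (21). This gives

$$\mu=h+\mathbb E_0F(z_S+z_V)+o(\Delta\mu).$$

Under $x\to-x$, $z_S$ is odd and $z_V$ is even. Since $F$ is odd, the expectation equals $\frac12\int_{-1}^1\mathbb E_0[z_VF'(z_S+\theta z_V)]\,d\theta$. Using $\mathbb E_0z_V=\mu+O(\zeta)$ and Eqs. (12) and (18), we get

$$\frac h\mu=1-\frac\lambda{\lambda_0}+\frac{1+o(1)}2\int_{-1}^1\mathbb E_0\,G_m(z_S+\theta z_V)\,d\theta+o(\Delta).\tag{22}$$

If $\mu\ge C_1\chi$ with $C_1$ large, the integral is at least $G_m(C_1\chi/4)$. Since $G$ is unbounded, a plateau with $h\le C_0\Delta\chi$ must have $\mu\le C\chi$. In that range, Eq. (16) gives

$$\frac h\mu=1-\frac\lambda{\lambda_0}+\Delta J(\mu/\chi)+o(\Delta).\tag{23}$$

To reach $\mu\ll\chi$, the error must be reduced from $o(\Delta)$ to $o(b\mu^2)$. This requires control of the largest hubs.

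### Smoothness of the hub response

From now on $\mu\le\chi/4$. Let $z(t)$ be the one-spin mean, with free input $x$, of any mixture of plateau kernels and their mirrors. By Eq. (15),

$$x(t)\,\dot z(t)\ge\chi/3\qquad\text{whenever }|z(t)|\le\chi/3.\tag{24}$$

Between two rings, $z$ therefore spends a time at most $Cmr$ in $[-r,r]$, for $r\le\chi/3$. By stationarity, $\mathbb P_0(|z(t)|\le r)\le Cmr$ for all $r$.

The value of $z$ at a ring depends only on earlier rings. Hence the factors $E_k$ of Lemma 2, summed as in Eq. (10), have free average

$$\tilde O\big(\min(1,m/\sqrt k)\big).\tag{25}$$

For the third derivative we gain this factor twice.

**Lemma 4.** *Fix $k\le K$, $u$ and $\varphi$. Let $f(\theta)$ be the free expectation in the $(i,r)$ term of Eq. (10), evaluated at $Q^\theta$. Then*

$$f'''(\theta_0)\lesssim\mu^3\min(k^{3/2},m^2k^{1/2})\qquad(-1\le\theta_0\le1).$$

*Proof.* Lemma 2(a) gives the first bound. We may thus assume that $\eta=m/\sqrt k$ is smaller than a large negative power of $\ln m$. We show that, on the complex disk $|\theta|\le1/(\xi\sqrt k)$,

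$$f(\theta_0+\theta)=c_0+c_1\theta+\tilde O(\eta^2).\tag{26}$$

Cauchy's estimate then gives $f'''(\theta_0)\lesssim\eta^2\mu^3k^{3/2}$, as claimed. Let $z(t)$ and $v(t)$ be the one-spin means of $Q^{\theta_0}[x]$ and $V[x]$. On the disk, $\theta v$ and $\theta\dot v$ are $\tilde O(k^{-1/2})$.

*Reduction to one vote.* Call a time *critical* if $|z(t)|\le k^{-1/2}\ln m$. By the proof of Lemma 2, a vote at a noncritical time can be replaced by $\operatorname{sgn}z$ with negligible error.

By Eq. (24), the expected number of future critical rings in $I$ is $\tilde O(\eta)$, whatever the past. Two critical rings therefore have probability $\tilde O(\eta^2)$. The $\tau_k$ part of a single critical vote contributes $\tilde O(\eta k^{-1/2})$. Up to $\tilde O(\eta^2)$, the dependence on $\theta$ is thus

$$\mathbb E_0\sum_a\omega_a\big[\alpha_k(z+\theta v)-\alpha_k(z)\big](t_a).\tag{27}$$

The weight $\omega_a=\tilde O(1)$ is independent of $\theta$. It is built from $\varphi$, the admissibility indicator, the signs of the rings, and the values of $\operatorname{sgn}z$ at the other rings.

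By the Mecke formula for Poisson processes, the sum over $a$ becomes an integral over an extra ring $(t,s)$ added to $x$, with $s$ fair. Adding this ring does not change $z(t)$ or $v(t)$.

*Regular paths.* By Eq. (24), an uninterrupted crossing of the critical strip takes at most a time $\eta_1=C\eta\ln m$. Call $x$ *regular* if the following two conditions hold.

1. No critical time in $I$ is within $2\eta_1$ of a ring, an observation time or an end of $I$.
2. If a ring of either sign is added at a zero of $z$ in $I$, then the new path has $|z|>k^{-1/2}(\ln m)^{C'}$ at every later ring in $I$. Here $C'$ is a large constant.

If the first condition fails, then $z\lesssim k^{-1/2}$ at a ring or at one of finitely many fixed times, since $|\dot z|\le C/m$. This has probability $\tilde O(\eta)$. The zeros of $z$ are stopping times, and an admissible path has $\tilde O(1)$ of them. So Eq. (24) also bounds the probability that the second condition fails by $\tilde O(\eta)$.

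The critical times have total length $\tilde O(\eta)$. Irregular paths therefore contribute $\tilde O(\eta^2)$ to Eq. (27).

*Integration across a zero.* For a regular path, the critical times form $\tilde O(1)$ complete crossings, each with one zero $t_*$. Moving the added ring within a crossing changes the path on a set of measure at most $\eta_1$. By (R1), later values of $z$ change by $\tilde O(k^{-1/2})$. Regularity then shows that the weight is constant on the crossing. Admissibility is unaffected because $1/K\le\eta$.

By (R2), throughout the crossing,

$$z(t)=\dot z(t_*)(t-t_*)+\tilde O(\eta k^{-1/2}),\qquad\theta v(t)=\theta v(t_*)+\tilde O(\eta k^{-1/2}).$$

Since $|\alpha_k'|\le C\sqrt k$, dropping these errors changes the integral by $\tilde O(\eta^2)$. At the two ends of the crossing, $\alpha_k=\pm1$ up to negligible terms. The integral of the bracket in Eq. (27) is therefore

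$$\frac{2\theta\,v(t_*)}{|\dot z(t_*)|}+\tilde O(\eta^2).$$

The main term is linear in $\theta$, which proves Eq. (26). ∎

The bound of Lemma 4 is summable uniformly in the cutoff:

$$\lambda\,\mathbb E_*\min(k^{3/2},m^2k^{1/2})\le Cb.\tag{28}$$

### Small magnetizations

Put $\phi(\theta)=\Phi(\lambda,\theta h_{j+1},Q_j^\theta)$. Then $\phi(1)$ and $\phi(-1)$ equal $Q_{j+1}$ and $\bar Q_{j+1}$ up to $\tilde O(\zeta)$.

Lemma 2 and Eq. (25) give $\|\phi''\|\lesssim b_2\mu^2$. In $\phi'''$, the terms with a derivative on the field are $\tilde O(b_2\mu^3)$. By Lemma 4 and Eq. (28), an $(i,r)$ term with three derivatives on the kernel is $\tilde O(\lambda^{i+r-1}b\mu^3)$.

Let $U=V/\mu$, and let $\mathcal L_j$ be taken at $(\lambda,0,S_j)$. Taylor's formula gives

$$S_{j+1}=\Phi(\lambda,0,S_j)+\tilde O(b_2\mu^2),\qquad U_{j+1}=\mathcal L_j(h_{j+1}/\mu,U_j)+T_{j+1},\qquad\|T\|\lesssim b\mu^2.\tag{29}$$

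We now evaluate the one-spin mean of $T$. The $\tau_k$ part of the $(0,1)$ term contributes $\tilde O(b_2\mu^2)$, by Lemma 2(c) and Eq. (25). Up to $O(m^{-c}b\mu^2)$, only the $\alpha_k$ part remains, and it does not depend on $u$. It equals

$$\frac1{4\mu}\int_{-1}^1(1-|\theta|)^2\,\mathbb E_0\big[z_V^3\,F'''(z_S+\theta z_V)\big]\,d\theta.$$

Split the degrees at $m^{2+c'}$, with $c'>0$ small. By Lemma 4, the larger degrees contribute $\tilde O(m^{-c'(\gamma-5/2)}b\mu^2)$.

For the smaller degrees, replace $z_S$ by $\chi Y$, $z_V$ by $\mu$, $\lambda$ by $\lambda_0$, and $\alpha_k$ by its Gaussian form. Equations (11), (16) and (18), with $|\alpha_k''''|\le Ck^2$, bound the error by $m^{Cc'-c}b\mu^2$. What remains is the part of

$$\mathbb E\,G_m(\chi Y)-\frac12\int_{-1}^1\mathbb E\,G_m(\chi Y+\theta\mu)\,d\theta$$

that comes from these degrees. After division by $b\mu^2$, Eq. (5) allows dominated convergence in $s=k\chi^2$, uniformly in $\mu\le\chi/4$. We conclude that

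$$\mu(T)=-\Delta W(\mu/\chi)+o(b\mu^2),\qquad\operatorname{osc}T\le m^{-c}b\mu^2.\tag{30}$$

We do not know the linear coefficient to this accuracy, so we eliminate it by comparing two plateaus. Let their parameters be $(\lambda,\mu)$ and $(\lambda',\mu')$, with $\mu'\le\mu$, and put $e=\lambda/\lambda'-1$. Primes on kernels and fields refer to the second plateau.

For the even parts, note that $\lambda\,\partial_\lambda\Phi(\lambda,0,S)\lesssim1/m$. Indeed, a single vote has mean $O(\sqrt k/m+k^{-1/2})$, and terms with two votes carry a factor $\lambda^2$. Since $\mu(S)=\mu(S')=0$, Lemma 3 gives

$$\|S-S'\|\lesssim b_2\mu^2+|e|/m.\tag{31}$$

For the odd parts, $Z=U-U'$ satisfies the recursion of Lemma 3 with $f=h/\mu-h'/\mu'$ and

$$R=(\mathcal L-\mathcal L')(h'/\mu',U')+T-T'.$$

The difference $\mathcal L-\mathcal L'$ has two sources.

- Changing $S'$ to $S$ contributes $\tilde O(b_2\|S-S'\|)$, by Lemma 2(b) and Eq. (25). By Eqs. (21) and (31), this is at most $m^{-c}(|e|+b\mu^2)$.
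- Changing $\lambda'$ to $\lambda$ contributes $\tilde O(|e|)$ in norm. Its one-spin mean is $e[1+O(m^{-c})]$, because $F'(z_{S'})=1+O(\Delta)$ and $z_{U'}=1+\tilde O(\lambda)$.

Moreover, $|\mu(Z)|\le2\zeta/\mu'\le2\mu^2$. Lemma 3 thus applies with $\rho\lesssim|e|+b\mu^2$ and $\rho_0,\rho_1\le m^{-c}(|e|+b\mu^2)$. Its last estimate gives

$$\frac h\mu-\frac{h'}{\mu'}=-e+\Delta W(\mu/\chi)-\Delta W(\mu'/\chi)+o(|e|+b\mu^2).\tag{32}$$

### Threshold and order parameter

Plateaus exist for every $\mu\in[\mu_0,\lambda]$. The quantity $\mu(Q_j)$ is continuous in $h_j$ and lies within $\lambda+2e^{-\ell}$ of it. So we can choose the fields successively in $[-3\lambda,3\lambda]$ to make $\mu(Q_j)=\mu$ at every level $j\ge1$.

Do this with $\varsigma=-$ and $\mu=\mu_0$, and put $H(\lambda)=h_{2m}/\mu_0$. By Eq. (23), $H$ changes sign in the window $|\lambda/\lambda_0-1|\le C\Delta$. Let $\lambda_c$ be the supremum of the values of $\lambda$ in this window with $H(\lambda)\ge0$. Then Eq. (23) proves Eq. (2), and Eq. (32) with $\mu=\mu'=\mu_0$ gives $|H(\lambda_c)|\le b\mu_0^2$.

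Now take any plateau with $m^{-B}\le\mu\le C\chi$. If $\mu\le\chi/4$, compare it with the plateau $(\lambda_c,\mu_0)$ by Eq. (32). Otherwise use Eq. (23). In both cases,

$$\frac{h_j}\mu=-\epsilon+\Delta W(\mu/\chi)+o\big(|\epsilon|+\Delta W(\mu/\chi)\big).\tag{33}$$

Suppose first that $\mu_*\ge2m^{-B}$, and fix a small $r>0$. Put $\Xi(\mu)=\Delta W(\mu/\chi)-\epsilon-h/\mu$, which vanishes at $\mu_*$. Recall that $W$ is strictly increasing and quadratic at zero, and note that $|\epsilon|\le\Delta W(\mu_*/\chi)+h/\mu_*$. It follows that, for $\mu\le C\chi$ and $|\mu/\mu_*-1|\ge r$, the function $\Xi$ has the sign of $\mu-\mu_*$ and

$$|\Xi(\mu)|\ge c_r\big[|\epsilon|+\Delta W(\mu/\chi)\big].\tag{34}$$

For the lower bound, choose the fields as above with $\varsigma=-$ and $\mu=(1-r)\mu_*$. Equations (33) and (34) give $h_j<h$ at every level $j\ge2m$. A plus boundary dominates the responses at level $2m$. The higher responses therefore bound the true process from below, for every tree depth.

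For the upper bound, take $\varsigma=+$ and $h_j=h$. Then $\mu(Q_j)$ decreases to a limit $\mu_+\ge(1-r)\mu_*$, so the high levels form a plateau. Equation (22) gives $\mu_+\le C\chi$. Equations (33) and (34) then give $\mu_+\le(1+r)\mu_*$.

It remains to place the root, with field $h=O(\Delta\mu_*)$, above either plateau. In its expansion (10), the terms with $i\ge1$ are $o(\mu)$. The terms with $i=0$ and at least two votes are odd under mirroring, so they are $\tilde O(\lambda\mu)$. By Eqs. (11) and (18), the one-vote term is

$$\lambda\sqrt{2/\pi}\,\langle k^{1/2}\rangle\,\mu\,[1+o(1)]=[a+o(1)]\,\mu.$$

Since $r$ is arbitrary, Eq. (4) follows.

If $\mu_*<2m^{-B}$, increase $h$ until equality holds. As $M$ is nonnegative and increasing in $h$, we get $M=O(m^{-B})$. This completes the proof of the theorem. ∎

## V. Results and discussion

In the notation of Eq. (1), our result replaces the correction factor by

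$$g_{\rm quenched}=\frac{\langle k^{5/2}\,\Omega(\chi^2k)\rangle}{\langle k\rangle}.\tag{35}$$

Since $\Omega(0)=1$, the factor of Ref. [4] is recovered when $k_c\chi^2$ is small. For large cutoffs, Eq. (35) tends to the finite value fixed by Eq. (7).

For example, take $\gamma=3$ and no cutoff. Then $\chi\simeq1/(3m)$ and $G(y)=\sqrt{2\pi}\,|y|$, so that

$$\frac{\lambda_c}{\lambda_0}-1\simeq\sqrt{\frac2{9\pi m}},\qquad M\simeq\frac23(2\pi)^{1/4}m^{-3/4}\epsilon^{1/2}\quad(h=0,\ m^{-B}\le\epsilon\ll m^{-1/2}).$$

HMF theory predicts instead that $M$ is linear in $\epsilon$.

These formulas also suggest why simulations agree with the droplet theory. For the value $m=8$ used in Ref. [4], the crossover degree is $\chi^{-2}\approx576$. The cutoff $k_c=N^{1/2}$ reaches it only at $N\approx3\times10^5$, and saturation requires much larger networks. This estimate is only indicative, since the theorem is asymptotic in $m$.

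Two questions remain open. First, the theorem reaches distances from the threshold smaller than any prescribed power of $1/m$, but it does not take $\epsilon\to0$ at fixed $m$.

Second, we take $N\to\infty$ before $t\to\infty$. Inserting Eq. (35) into the droplet argument gives the Erdős–Rényi ratios $\beta/\nu=1/4$ and $1/\nu=1/2$, but we have not proved this finite-size statement. For $\gamma\le3$, the fluctuations may keep a dependence on the cutoff through $\langle k^2\rangle$.

## VI. Conclusions

We derived the equation of state of the MV model on quenched scale-free networks with $5/2<\gamma<7/2$ and large minimum degree, without a closure approximation. The echo of a hub's own history makes the cubic coefficient saturate, and so removes the divergence behind the non-universal exponents of the HMF and droplet theories. Near the threshold, and down to any power of $1/m$, the exponents are $\beta=1/2$, $\delta=3$ and $\gamma'=1$ throughout this range. The degree exponent determines the amplitudes, the shift of the threshold and the crossover to HMF behavior.

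## References

[1] M. J. de Oliveira, J. Stat. Phys. **66**, 273 (1992).

[2] H. Chen, C. Shen, G. He, H. Zhang, and Z. Hou, Phys. Rev. E **91**, 022816 (2015).

[3] A. Krawiecki and T. Gradowski, Acta Phys. Pol. B Proc. Suppl. **12**, 91 (2019).

[4] D. S. M. Alencar, T. F. A. Alves, F. W. S. Lima, R. S. Ferreira, G. A. Alves, and A. Macedo-Filho, Phys. Rev. E **108**, 014308 (2023); arXiv:2303.00454.

[5] D. S. M. Alencar *et al.*, *Critical short-time behavior of majority-vote model on scale-free networks*, arXiv:2405.14634.

[6] F. Huang, H. Chen, and C. Shen, Europhys. Lett. **120**, 18003 (2017).

[7] J. Ding and F. Huang, *Non-ergodicity for the noisy majority vote process on trees*, arXiv:2501.16202.

[8] M. C. Miguel and R. Pastor-Satorras, *Scalar model of flocking dynamics on complex social networks*, arXiv:1910.00233.

[9] I. Neri and D. Bollé, J. Stat. Mech. P08009 (2009).

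[10] Y. Kanoria and A. Montanari, *Majority dynamics on trees and the dynamic cavity method*, arXiv:0907.0449.

[11] C. Merger, T. Reinartz, S. Wessel, C. Honerkamp, A. Schuppert, and M. Helias, Phys. Rev. Research **3**, 033272 (2021).

[12] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 4.

[13] W. M. Wonham and A. T. Fuller, J. Electron. Control **4**, 567 (1958).
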